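\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cons}[thm]{Construction}

\newcommand{\sis}[2]{\operatorname{indsat}^*(#1,#2)}
\newcommand{\claw}{K_{1,3}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Sparse induced-saturated graphs for stars and the claw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $H$-induced-saturated if it has no induced copy of $H$, but acquires one whenever an edge is added or deleted. The least number of edges in such a graph on $n$ vertices is denoted $\sis{n}{H}$. Behrens, Erbes, Santana, Yager, and Yeager showed that $\sis{n}{K_{1,k+1}}$ lies between $kn/2$ and $kn$, up to additive constants. They also determined $\sis{n}{\claw}$ for $n\not\equiv2\pmod 3$, and found that the coefficient $k$ is correct for the claw.

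We show that the coefficient $k$ is not correct for stars in general, even asymptotically in $k$, but that it is close. The limit $\rho_k$ of $\sis{n}{K_{1,k+1}}/n$ exists, it is at least $\frac{29}{30}k-1$, and for large $k$ it is at most $(1-\varepsilon)k$, where $\varepsilon>0$ is an absolute constant. We also determine $\sis{n}{\claw}$ for every $n\ge9$.
\end{abstract}

\maketitle

\section{Background and Introduction}

\subsection{Background and Definitions}

In the classical saturation problem, one looks for a sparse graph that avoids a subgraph $H$ but contains it after any edge is added. When $H$ is forbidden as an induced subgraph, deleting an edge can also create a copy. Martin and Smith \cite{MS} formulated a version of saturation that accounts for both changes, using trigraphs, in which some pairs are left undecided. Behrens, Erbes, Santana, Yager, and Yeager \cite{BESYY} showed that for many $H$ no undecided pairs are needed, and they introduced the parameter studied here.

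\begin{defn}
A graph $G$ is \textbf{$H$-induced-saturated} if $H$ is not an induced subgraph of $G$, but is an induced subgraph of every graph obtained from $G$ by adding or deleting one edge. When such a graph exists on $n$ vertices, $\sis{n}{H}$ is the least number of edges it can have.
\end{defn}

Later work has concentrated on whether $H$-induced-saturated graphs exist. See Axenovich and Csik\'os \cite{AC} for products of cliques, Dvo\v{r}\'ak \cite{D} for paths, Fan, Hajebi, Hajebi, and Spirkl \cite{FHHS} and Choi \cite{C} for even cycles, and Bonamy, Groenland, Johnston, Morrison, and Scott \cite{BGJMS} for infinite graphs. For the claw $\claw$, the deletion condition alone was studied earlier by Dankelmann, Swart, van den Berg, Goddard, and Plummer \cite{DSBGP}.

\subsection{Notation}
Graphs are finite and simple. We write $n(G)$, $e(G)$, and $\alpha(G)$ for the order, size, and independence number of $G$. The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$. We abbreviate $I\cup\{x\}$ and $I\setminus\{x\}$ to $I+x$ and $I-x$, and we put $[m]=\{1,\dots,m\}$.

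The \emph{link} of a vertex $v$ is $G[N(v)]$, and $\alpha(v)$ is the independence number of the link. A \emph{basis} at $v$ is a maximum independent set of the link. The \emph{core} $K(v)$ is the intersection of all bases at $v$. The \emph{excess} of $G$ is
\[\xi(G)=\sum_{v\in V(G)}\bigl(\deg(v)-2\alpha(v)\bigr).\]

\subsection{Observations and Previous Results}

We collect the results of \cite{BESYY} on stars, as they appear in the arXiv version. To our knowledge, the bounds in (b) and (c) have not been improved since.

\begin{thm}[\cite{BESYY}]\label{thm:old}
Let $k\ge2$.
\begin{enumerate}[label=(\alph*)]
\item There is a $K_{1,k+1}$-induced-saturated graph on $n$ vertices for every $n\ge3^k$.
\item For fixed $k$, we have $kn/2-O(1)\le\sis{n}{K_{1,k+1}}\le kn+O(1)$.
\item For $n\ge9$ and $n\ne14,17$, the value of $\sis{n}{\claw}$ is $2n$ if $n\equiv0\pmod3$, is $2n-2$ if $n\equiv1\pmod3$, and lies between $2n$ and $2n+2$ if $n\equiv2\pmod3$.
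\item A graph in which every link is $2K_2$ is $\claw$-induced-saturated.
\end{enumerate}
\end{thm}

It will be convenient to describe induced saturation for stars without reference to $k$.

\begin{defn}
If $v$ and $w$ are distinct and nonadjacent, then $v$ \textbf{escapes} $w$ if some basis at $v$ contains no neighbor of $w$. A vertex $v$ \textbf{witnesses} an edge $xy$ if there is a set $I$, containing neither $x$ nor $y$, such that $I+x$ and $I+y$ are bases at $v$.

A graph is \textbf{locally saturated} if every edge has a witness and, of any two nonadjacent vertices, one escapes the other. It is \textbf{$k$-full} if in addition $\alpha(v)=k$ for every vertex $v$.
\end{defn}

\begin{obs}\label{obs:local}
Let $k\ge 2$. A graph $G$ is $K_{1,k+1}$-induced-saturated if and only if $\alpha(v)\le k$ for all $v$ and $G$ is locally saturated, with witnesses and escaping vertices that can be chosen to satisfy $\alpha(v)=k$. Consequently:
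\begin{enumerate}[label=(\alph*)]
\item in a $K_{1,k+1}$-induced-saturated graph, the vertices with $\alpha(v)<k$ form a clique;
\item a $k$-full graph is $K_{1,k+1}$-induced-saturated, and so is its disjoint union with $K_1$ or with any $K_{1,k+1}$-induced-saturated graph.
\end{enumerate}
\end{obs}
\begin{proof}
The graph $G$ has no induced $K_{1,k+1}$ exactly when $\alpha(v)\le k$ for all $v$. In that case, an induced $K_{1,k+1}$ in $G+vw$ is centered at an end of $vw$, say $v$, and its leaves other than $w$ form a basis at $v$ of size $k$ that avoids $N(w)$. An induced $K_{1,k+1}$ in $G-xy$ has $x$ and $y$ as leaves, and its other $k-1$ leaves show that its center witnesses $xy$. Both descriptions can be reversed.
\end{proof}

\subsection{Minimally $K_{1,k+1}$-induced-saturated Graphs}

The upper bound in Theorem~\ref{thm:old}(b) comes from the Cartesian product of $k$ triangles. By Theorem~\ref{thm:old}(c) its coefficient is correct for $k=2$, so it is natural to ask whether $\sis{n}{K_{1,k+1}}=(k+o(1))n$ for every $k$.

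In Section~\ref{sec:stars} we show that the answer is no. The ratio $\sis{n}{K_{1,k+1}}/n$ tends to a limit $\rho_k$, and for large $k$,
\[\tfrac{29}{30}k-1\le\rho_k\le(1-\varepsilon)k\]
with an absolute constant $\varepsilon>0$. The lower bound holds for all $k\ge2$ and improves on $k/2$ for all $k\ge3$. As $k$ grows, it reduces the factor of $2$ between the known bounds to $30/29$. We do not determine $\rho_k$ for $k\ge 3$, and the $\varepsilon$ given by our proof is very small.

In Section~\ref{sec:claw} we finish the case of the claw, by showing that $\sis{n}{\claw}=2n+1$ for all $n\ge11$ with $n\equiv2\pmod3$.

\section{Stars}\label{sec:stars}

\begin{thm}\label{thm:stars}
For every $k\ge2$, the limit $\rho_k=\lim_{n\to\infty}\sis{n}{K_{1,k+1}}/n$ exists, and
\[\rho_k\ge\frac{29}{30}k-1.\]
There are absolute constants $\varepsilon>0$ and $k_0$ such that $\rho_k\le(1-\varepsilon)k$ for all $k\ge k_0$.
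\end{thm}

Both bounds concern how negative the excess of a locally saturated graph can be. Roughly speaking, a vertex $x\in K(u)$ saves one unit of degree at $u$. The vertices $u$ with $x\in K(u)$ form a clique in the link of $x$, and this clique raises the degree of $x$. In our construction it takes back only half of the saving.

\subsection{Locally Saturated Graphs}

We begin with two ways of raising the numbers $\alpha(v)$. The first is a variant of the product construction in \cite{BESYY}.

\begin{lem}\label{lem:pad}
If $G$ is locally saturated and $\alpha(v)\le k$ for all $v$, then there is a $k$-full graph $G'$ with
\[\frac{e(G')}{n(G')}=k+\frac{\xi(G)}{2n(G)}.\]
\end{lem}
\begin{proof}
Let $J=\{(v,j):v\in V(G),\ 1\le j\le k-\alpha(v)\}$, and say that the coordinate $(v,j)$ belongs to $v$. Take a copy of $G$ on $V(G)\times\{\omega\}$ for each $\omega\in\ZZ_3^J$. Join $(v,\omega)$ to $(v,\omega')$ if $\omega$ and $\omega'$ differ in exactly one coordinate and that coordinate belongs to $v$.

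The link of $(v,\omega)$ is the disjoint union of its old link and $k-\alpha(v)$ copies of $K_2$. Thus its independence number is $k$ and its order is $2k+\deg(v)-2\alpha(v)$, which gives the stated ratio. Old edges keep their witnesses. Each new edge lies in exactly one triangle, whose third vertex witnesses it.

Let $z=(v,\omega)$ and $z'=(w,\omega')$ be nonadjacent. Each has at most one neighbor in any new $K_2$ in the link of the other, so only the old links matter. If $\omega=\omega'$, then one escapes the other as in $G$. If $\omega\ne\omega'$, then $z'$ has a neighbor in the old link of $z$ only if $v\ne w$ and $\omega,\omega'$ differ in a single coordinate, which belongs to $w$. This and the symmetric condition cannot both hold, so again one of $z,z'$ escapes the other.
\end{proof}

\begin{cor}\label{cor:limit}
The limit $\rho_k$ exists, and it is the infimum of $e(G)/n(G)$ over all $k$-full graphs $G$.
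\end{cor}
\begin{proof}
Call the infimum $\rho$. Given a $k$-full graph $G$ and a large $n$, take disjoint copies of $G$ together with one $K_{1,k+1}$-induced-saturated graph of order between $3^k$ and $3^k+n(G)$, so that the total order is $n$. By Observation~\ref{obs:local}(b), the upper limit of $\sis{n}{K_{1,k+1}}/n$ is at most $\rho$.

Conversely, let $G$ be an $n$-vertex graph attaining $\sis{n}{K_{1,k+1}}$. It has $O(n)$ edges, so by Observation~\ref{obs:local}(a) only $O(\sqrt n)$ vertices have $\alpha(v)<k$. Lemma~\ref{lem:pad} gives $\rho n\le e(G)+\sum_v(k-\alpha(v))=e(G)+O(\sqrt n)$.
\end{proof}

Our construction will have many vertices with small $\alpha(v)$. The next lemma lets us merge these, so that they do not dilute the excess.

\begin{lem}\label{lem:glue}
Let $G$ be locally saturated, and let $X\subseteq V(G)$ contain every core. Suppose that $f$ assigns a positive integer to each vertex, with $f(v)\alpha(v)\le k$ for all $v$ and $f(v)=1$ for $v\in X$. Then
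\[\rho_k\le k+\frac{\xi(G)}{2\sum_v 1/f(v)}.\]
\end{lem}
\begin{proof}
Take a copy $G_\omega$ of $G$ for each $\omega\in\Omega=\prod_v[f(v)]$. Form $G'$ by identifying the copies of $v$ in $G_\omega$ and $G_{\omega'}$ whenever $\omega$ and $\omega'$ differ only in coordinate $v$. Two copies of $G$ share at most one vertex. If three copies meet pairwise, then their indices differ in the same coordinate, so all three share one vertex.

It follows that each copy is an induced subgraph of $G'$, and that a vertex outside a copy has at most one neighbor in it. Hence the link of a vertex $z$ is the disjoint union of its links in the copies containing $z$. In particular, edges keep their witnesses, $\alpha(z)\le k$, and $\xi(G')=|\Omega|\xi(G)$. Also $n(G')=|\Omega|\sum_v1/f(v)$.

Let $z$ and $z'$ be nonadjacent. If they lie in one copy, then so do all their common neighbors, and one escapes the other as in $G$. Otherwise, each copy containing $z$ contains at most one neighbor of $z'$. Such a neighbor lies in two copies, so it does not come from $X$, and some basis at $z$ in that copy omits it. Thus $z$ escapes $z'$. So $G'$ is locally saturated, and we apply Lemma~\ref{lem:pad} and Corollary~\ref{cor:limit}.
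\end{proof}

\subsection{Frames}

We next show that, at a bounded cost in excess, a vertex may be allowed to ignore one of its neighbors.

\begin{defn}
Let $F$ be a graph with a set $A(v)\subseteq N(v)$ specified for each vertex $v$. In this setting the link of $v$ means $F[A(v)]$. We define $\alpha(v)$, bases, cores, escaping, and witnessing from these links, while the word ``neighbor'' still refers to all edges of $F$. We put $\xi(F)=\sum_v(|A(v)|-2\alpha(v))$.

An edge $vs$ is \textbf{two-way} if $s\in A(v)$ and $v\in A(s)$. It is \textbf{one-way from $v$ to $s$} if $s\in A(v)$ and $v\notin A(s)$. Each edge that is neither two-way nor one-way is declared either \textbf{idle} or \textbf{free}. We call $F$ a \textbf{frame} if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item Of any two nonadjacent vertices, one escapes the other.
\item Every two-way edge has a witness.
\item If $vs$ is free, then $A(v)=A(s)=\emptyset$, and every common neighbor of $v$ and $s$ has a basis containing neither of them.
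\item If there is a one-way edge from $v$, then $K(v)=\emptyset$.
\end{enumerate}
We write $\mu(F)$ for the number of edges that are idle or one-way.
\end{defn}

We turn a frame into a locally saturated graph by attaching gadgets to its edges. Repairing pairs one at a time by attaching gadgets is also a basic step in \cite{BGJMS}. To \emph{cap} an edge is to add three new vertices that form a $K_5$ with its ends; we call these \emph{cap vertices}.

\begin{cons}\label{cons:complete}
Given a frame $F$, form the graph $\widehat F$ as follows, using different new vertices for different edges.
\begin{itemize}
\item For each free edge, add one vertex adjacent to its two ends.
\item Cap each idle edge.
\item For each one-way edge from $v$ to $s$, add ten vertices that form an icosahedron with $v$ and $s$. Let $s\,w_1w_2w_3w_4$ be the $5$-cycle of neighbors of $v$ in this icosahedron. Cap the edges $vw_3$ and $vw_4$.
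\end{itemize}
\end{cons}

\begin{prop}\label{prop:complete}
The graph $\widehat F$ is locally saturated, and $\xi(\widehat F)\le\xi(F)+29\mu(F)$. Every vertex that lies in a core of $\widehat F$ lies in a core of $F$.
\end{prop}
\begin{proof}
We first describe the links. For $v\in V(F)$, the neighborhood of $v$ in $\widehat F$ is partitioned into $A(v)$ and one \emph{piece} for each edge $vs$ of $F$ that is not two-way. In each piece we single out some maximum independent sets, which we call \emph{standard}.
\begin{enumerate}[label=(\roman*)]
\item If $vs$ is free, with new vertex $z$, then the piece is $\{s,z\}$, and $\{z\}$ is standard.
\item If $vs$ is idle, then the piece is a $K_4$ containing $s$. Any one of its cap vertices forms a standard set.
\item If $vs$ is one-way from $s$ to $v$, then the piece is a $5$-cycle containing $s$. Any independent pair omitting $s$ is standard.
\item If $vs$ is one-way from $v$ to $s$, then the piece consists of $w_1,\dots,w_4$ and six cap vertices. It is covered by the edge $w_1w_2$ and two copies of $K_4$. A standard set consists of $w_2$ and one cap vertex from each cap.
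\end{enumerate}
A standard set consists of new vertices, and it has no neighbors in the link of $v$ outside its piece. So adding one standard set from each piece to a basis at $v$ in $F$ gives a basis at $v$ in $\widehat F$. The added vertices have no neighbors in $V(F)\setminus N[v]$. Therefore every instance of escaping or witnessing in $F$ remains valid in $\widehat F$.

No vertex of a piece is in the core of $v$. In (i) we have $A(v)=\emptyset$, so $z$ may be exchanged for $s$; this also shows that $v$ witnesses $sz$. In (iv), by (F4) we may start from a basis that omits $s$, and then exchange $w_2$ for $w_1$. Every other vertex of a piece is omitted by some standard set. Thus the core of $v$ in $\widehat F$ is contained in its core in $F$.

Now consider the new vertices. The vertex on a free edge has link $K_2$, and a cap vertex has link $K_4$. In an icosahedron, call the eight vertices other than $v,s,w_3,w_4$ \emph{plain}. A plain vertex has link $C_5$. It witnesses each edge of this link, and for each such edge it has a basis omitting both ends. The link of $w_3$ or $w_4$ consists of a $5$-cycle and a $K_4$ that share the vertex $v$. A cap vertex together with an independent pair from the path $C_5-v$ is a basis, and such a basis can be chosen to omit $v$ and any one further vertex. In particular, all new vertices have empty cores.

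Next we check the edges. Two-way edges have witnesses by (F2). A free edge is witnessed by its new vertex, and we saw above that the other two edges of that triangle have witnesses. Each edge of the $K_5$ on a capped edge is witnessed by a cap vertex not incident to it. Each edge of an icosahedron has two common neighbors there, and these are nonadjacent. The only nonadjacent pair among $v,s,w_3,w_4$ is $\{s,w_3\}$. So every edge of the icosahedron has a plain witness, except for $vw_4$, which is capped.

It remains to check nonadjacent pairs $z,z'$ with $z$ new. A cap vertex escapes all its non-neighbors, since another vertex of its cap has the same closed neighborhood. So assume that neither $z$ nor $z'$ is a cap vertex. If $z$ is the vertex on a free edge $vs$, then it escapes $z'$ unless $z'$ is adjacent to both $v$ and $s$. In that case $z'\in V(F)$, and $z'$ escapes $z$ by (F3).

Suppose then that $z$ is a new vertex of the icosahedron on $vs$. If $z'$ is outside this icosahedron, then the common neighbors of $z$ and $z'$ lie in $\{v,s\}$, so $z$ escapes $z'$. If $z'$ is inside it, then $z$ and $z'$ have either no common neighbors or two adjacent ones. So we are done if either is plain. Otherwise the pair is $\{s,w_3\}$, and $w_3$ has a basis omitting the common neighbors $v$ and $w_4$.

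Finally, a free edge adds nothing to the excess, and an idle edge adds $2$ at each of five vertices. A one-way edge adds $4$ at $v$, adds $1$ at $s$ and at each plain vertex, and adds $2$ at $w_3$, at $w_4$, and at each of six cap vertices. This is $29$ in all.
\end{proof}

\subsection{The Upper Bound}

Fix $r=125$ and $t=r^2$. Let $P=\ZZ_r^2$, and fix a bijection $\pi\colon P\to\{0,\dots,t-1\}$. Writing points as $(i,j)$, let $\LL_1$ be the set of $2r$ lines on which $i$ or $j$ is constant, and let $\LL_2$ be the set of $2r$ lines on which $i+j$ or $i-j$ is constant. Every line of $\LL_1$ meets every line of $\LL_2$ in exactly one point. For $\sigma\in\{1,2\}$, every point lies on exactly two lines of $\LL_\sigma$, and since $r$ is odd, these have no other common point.

\begin{cons}\label{cons:frame}
Let $m$ be a positive multiple of $t$, and let $M=tm$. For $\sigma\in\{1,2\}$, take vertex sets
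\[Q_\sigma=\{u(L,a):L\in\LL_\sigma,\ a\in[m]\},\qquad X_\sigma=\{x_\sigma(p,c):p\in P,\ c\in\ZZ_M\}.\]
Put $X=X_1\cup X_2$. Take also $Y=\{y(a,c):a\in[m],\ c\in\ZZ_M\}$, and a vertex $o_y$ for each $y\in Y$. Add the following edges.
\begin{itemize}
\item \emph{Two-way:} join $u(L,a)$ to $x_\sigma(p,c)$ whenever $L\in\LL_\sigma$ and $p\in L$. Join $y(a,c)$ to $x_\sigma(p,c+a\pi(p))$ for all $p$ and $\sigma$.
\item \emph{One-way:} from $y=y(a,c)$ to $o_y$, and to $u(L,a)$ for all $L\in\LL_1\cup\LL_2$.
\item \emph{Idle:} make each of $Q_1$ and $Q_2$ a clique. Add the \emph{twin edges} $x_1(p,c)x_2(p,c)$. For $y=y(a,c)$, join $o_y$ to $u(L,a)$ for all $L\in\LL_1\cup\LL_2$.
\end{itemize}

The remaining vertices provide witnesses for the edges between $X$ and $Y$. Split $[m]$ into intervals of length $t$ and $\ZZ_M$ into intervals of length $t^2$. This splits $Y$ into \emph{blocks} of size $t^3$. For each block, let $W$ consist of the block and its neighbors in $X$. Add new vertices $h$ and $o_h$, and new vertices $w'$ and $w''$ for each $w\in W$, with the following edges.
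\begin{itemize}
\item \emph{One-way:} from $h$ to $o_h$, and to $w$, $w'$, and $w''$ for all $w\in W$.
\item \emph{Idle:} $ww'$, $w'w''$, and $w''o_h$ for all $w\in W$.
\item \emph{Free:} $v''w''$ for all distinct $v,w\in W$ such that $vw$ is not a two-way edge.
\end{itemize}
We call $h$ the \emph{hub} of the block. Let $F_m$ be the resulting graph, with the sets $A(v)$ determined by the types of the edges.
\end{cons}

\begin{prop}\label{prop:frame}
The graph $F_m$ is a frame, all its cores lie in $X$, and $\xi(F_m)+29\mu(F_m)\le-m^2$.
\end{prop}
\begin{proof}
Suppose that $y(a,c)$ and $y(a^*,c^*)$ are distinct and have a common neighbor in $X$ with point $p$. Then $c-c^*=(a^*-a)\pi(p)$ in $\ZZ_M$, so $a\ne a^*$. This equation cannot also hold for a point $p^*\ne p$, because $0<|(a^*-a)(\pi(p)-\pi(p^*))|<M$. Hence
\begin{equation}\label{eq:twin}
\text{the common neighbors in $X$ of two vertices of $Y$, if any, form one twin edge.}
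\end{equation}
We now go through the links. The vertices $o_y$, $o_h$, $w'$, and $w''$ have empty links, so they escape all their non-neighbors.

\medskip\noindent\emph{Hubs.}
An independent set in the link of $h$ has at most one vertex from each pair $\{w,w'\}$. It has at most two vertices from $\{o_h\}\cup\{w'':w\in W\}$. If it has two, then they are $x''$ and $y''$ for a two-way edge $xy$, and the set has at most one vertex from $\{x,x',y,y'\}$. Thus $\alpha(h)=|W|+1$, and $\{o_h\}\cup\{w':w\in W\}$ is a basis. All neighbors of this basis lie in $N[h]$, so $h$ escapes all its non-neighbors. The same basis verifies (F3), as every other common neighbor of the ends of a free edge has an empty link.

For a two-way edge $xy$ inside $W$, the set $I=\{x'',y''\}\cup\{w':w\in W\setminus\{x,y\}\}$ shows that $h$ witnesses $xy$. So every edge between $X$ and $Y$ has a witness. The basis $I+x$ omits $o_h$, $x'$, and $y'$. Every vertex of $W$ is on such an edge, so $K(h)=\emptyset$.

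\medskip\noindent\emph{Vertices $u\in Q_\sigma$.}
Here $A(u)$ is an independent set of $rM$ vertices of $X_\sigma$, so it equals $K(u)$. No vertex of $Q_{3-\sigma}\cup X_\sigma$ has a neighbor in $X_\sigma$. Hence $u$ escapes its non-neighbors in $Q_{3-\sigma}\cup X_\sigma$.

\medskip\noindent\emph{Vertices $x=x_\sigma(p,c)$.}
For each $a\in[m]$, the vertex $x$ has exactly one neighbor $y_a\in Y$ with first coordinate $a$. The link of $x$ consists of these $m$ independent vertices and a clique of $2m$ vertices $u(L,a)$, where $p\in L\in\LL_\sigma$. Each $y_a$ is adjacent to just the two vertices of the clique with index $a$. So the link is covered by $m$ triangles, and $\alpha(x)=m$. The set $\{y_1,\dots,y_m\}$ is a basis, and any one $y_a$ in it may be exchanged for either of its two neighbors in the link. In particular, $K(x)=\emptyset$.

The basis $\{y_1,\dots,y_m\}$ shows that $x$ escapes its non-neighbors in $Y$. A vertex of $Q_{3-\sigma}$ is adjacent to one $y_a$ and to no vertex of $Q_\sigma$, so $x$ escapes it by one exchange. By \eqref{eq:twin}, a non-neighbor $x^*\in X$ of $x$ is adjacent to at most one $y_a$. If it is adjacent to $y_a$, then its point $p^*$ differs from $p$, since otherwise $xx^*$ would be a twin edge. Some $L\in\LL_\sigma$ contains $p$ but not $p^*$, and we exchange $y_a$ for $u(L,a)$. Thus $x$ escapes $x^*$.

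\medskip\noindent\emph{Vertices $y=y(a,c)$.}
The link of $y$ consists of one twin edge for each point of $P$, the two cliques $U_\sigma=\{u(L,a):L\in\LL_\sigma\}$, and $o_y$. An independent set has at most two vertices in $U_1\cup U_2\cup\{o_y\}$. If it has two, then they are $u(L_1,a)$ and $u(L_2,a)$ with $L_\sigma\in\LL_\sigma$, and the set misses the twin edge at the point where $L_1$ and $L_2$ meet. Thus $\alpha(y)=t+1$, and $I_\sigma=(A(y)\cap X_\sigma)+o_y$ is a basis for each $\sigma$.

Given $L_1\in\LL_1$ and $L_2\in\LL_2$ meeting at $p$, we obtain another basis $I(L_1,L_2)$ as follows. Take $u(L_1,a)$ and $u(L_2,a)$. For each $p^*\ne p$, choose $\sigma$ with $p^*\notin L_\sigma$, and take the end in $X_\sigma$ of the twin edge at $p^*$. This basis omits $o_y$, and $I_1\cap I_2=\{o_y\}$, so $K(y)=\emptyset$. In $I(L_1,L_2)$ we may exchange $u(L_\sigma,a)$ for $x_\sigma(p,c+a\pi(p))$, so $y$ witnesses the edge between them. Every edge between $Q_\sigma$ and $X_\sigma$ arises in this way for some $y$.

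The basis $I_{3-\sigma}$ shows that $y$ escapes its non-neighbors in $Q_\sigma$. Let $y^*\in Y-y$. If $y$ and $y^*$ have no common neighbor in $X$, then $y$ escapes $y^*$ using $I_1$. Otherwise their first coordinates differ, so $y^*$ has no neighbor in $U_1\cup U_2$. By \eqref{eq:twin}, a suitable $I(L_1,L_2)$ then shows that $y$ escapes $y^*$.

\medskip
This covers all nonadjacent pairs and all two-way edges. One-way edges leave only hubs and vertices of $Y$, so (F4) holds. Hence $F_m$ is a frame, and its cores lie in $X$.

It remains to count. Within a block, $c+a\pi(p)$ takes at most $2t^2$ values for each $p$. So $|W|\le t^3+2t\cdot2t^2=5t^3$, and the sum of $|W|$ over all blocks is at most $5|Y|=5mM$. The quantity $|A(v)|-2\alpha(v)$ equals $-rM$ at each of the $4rm$ vertices of $Q_1\cup Q_2$, and it equals $m$ at each of the $2tM$ vertices of $X$. It equals $4r-1$ at each vertex of $Y$, and $|W|-1$ at a hub. Therefore
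\[\xi(F_m)\le(-4t+2t+4r-1+5)mM=(-2r^2+4r+4)mM.\]
There are $(4r+1)mM$ one-way edges from $Y$, and $4rmM$ idle edges at the vertices $o_y$. There are at most $4mM$ edges inside $Q_1$ and $Q_2$, and $tM\le mM$ twin edges. Each block has $6|W|+1\le7|W|$ further idle or one-way edges. Thus $\mu(F_m)\le(8r+41)mM$, and
\[\xi(F_m)+29\mu(F_m)\le(-2r^2+236r+1193)mM=-557mM\le-m^2.\qedhere\]
\end{proof}

\begin{cor}\label{cor:upper}
There is an absolute constant $\varepsilon>0$ such that $\rho_k\le(1-\varepsilon)k$ for all sufficiently large $k$.
\end{cor}
\begin{proof}
Let $G=\widehat{F_m}$. By Propositions~\ref{prop:complete} and~\ref{prop:frame}, $G$ is locally saturated, its cores lie in $X$, and $\xi(G)\le-m^2$. It has no isolated vertices.

Since $r$ is fixed, the sets $W$ have bounded size, and each vertex of $X$ lies in at most $m$ of them. So $F_m$ has $O(m^2)$ edges and maximum degree $O(m)$. The gadgets in Construction~\ref{cons:complete} have bounded size. Hence there is an absolute constant $C\ge1$ with
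\[e(G)\le Cm^2,\qquad\Delta(G)\le Cm,\qquad|X|\le Cm.\]

For large $k$, choose a multiple $m$ of $t$ with $k/(2C)\le m\le k/C$. Then $1\le\alpha(v)\le k$ for all $v$. Put $f(v)=1$ for $v\in X$, and $f(v)=\lfloor k/\alpha(v)\rfloor\ge k/(2\deg(v))$ otherwise. Then
\[\sum_v\frac1{f(v)}\le|X|+\frac{4e(G)}{k}\le5k.\]
Lemma~\ref{lem:glue} gives $\rho_k\le k-m^2/(10k)\le k-k/(40C^2)$.
\end{proof}

\subsection{The Lower Bound}

The next lemma measures the cost of a clique in a link. Its first assertion is a consequence of a lemma of Hajnal \cite{H}. The set $S$ in the proof is a minimal critical independent set in the sense of Zhang \cite{Z}, and the expansion property with which we begin is known; see Levit and Mandrescu \cite{LM}. We include the whole argument.

\begin{lem}\label{lem:clique}
Let $R$ be a graph in which no vertex lies in every maximum independent set. Let $Q$ be a clique of $R$, possibly empty, and put $\ell=2\alpha(R)+|Q|-n(R)$.

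If $Q=\emptyset$, then $\ell\le0$. If $\ell\ge3$, then there are disjoint nonempty sets $Q_1,\dots,Q_\ell\subseteq Q$ with the following property. Whenever $Q_i=\{u\}$, the vertex $u$ has a neighbor $s\notin Q$ such that every maximum independent set of $R$ meets $\{u,s\}$, and $s$ has no neighbor in $Q_j$ for $j\ne i$.
\end{lem}
\begin{proof}
For an independent set $S$ of $R-Q$, let $\Gamma(S)$ be its neighborhood in $R-Q$. Choose $S$ to maximize $d=|S|-|\Gamma(S)|$ and, subject to this, to be minimal. Comparison with a maximum independent set of $R-Q$ gives
\begin{equation}\label{eq:d}
d\ge2\alpha(R-Q)-n(R-Q)=\ell-2\bigl(\alpha(R)-\alpha(R-Q)\bigr).
\end{equation}
If $S=\emptyset$, this shows that $\ell\le2$, and that $\ell\le0$ when $Q=\emptyset$. So assume that $S\ne\emptyset$.

Every nonempty $Z\subseteq\Gamma(S)$ has more than $|Z|$ neighbors in $S$. Otherwise, deleting those neighbors from $S$ would give a smaller set with no smaller value of $|S|-|\Gamma(S)|$. For nonempty $T\subseteq S$, let $Z(T)$ be the set of vertices of $\Gamma(S)$ whose neighbors in $S$ all lie in $T$. Then $|Z(T)|\le|T|-1$, and we call $T$ \emph{tight} if equality holds. Single vertices are tight. If $T$ and $T'$ are tight and intersect, then
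\[|Z(T\cup T')|\ge|Z(T)|+|Z(T')|-|Z(T\cap T')|\ge|T\cup T'|-1,\]
so $T\cup T'$ is tight. Hence the maximal tight sets $T_1,\dots,T_e$ partition $S$. The sets $Z(T_i)$ are disjoint, so $|\Gamma(S)|\ge|S|-e$, that is, $e\ge d$.

Let $I$ be a maximum independent set of $R$ for which $T=S\setminus I$ is nonempty. Such a set exists by hypothesis. Since $I\cap\Gamma(S)\subseteq Z(T)$, the independent set $I'=(I\setminus(\Gamma(S)\cup Q))\cup T$ satisfies
\[|I|\ge|I'|\ge|I|-|Z(T)|-|I\cap Q|+|T|\ge|I|+1-|I\cap Q|.\]
It follows that $I$ contains a vertex $u_I$ of $Q$, that $T$ is tight, and that $|I'|=|I|$. In particular $Q\ne\emptyset$, which completes the proof of the first assertion. Also $\alpha(R-Q)=\alpha(R)$, so \eqref{eq:d} gives $e\ge\ell$. As $I'+u_I$ is not independent, $u_I$ has a neighbor in $T$. All its neighbors in $S$ lie in $T$, and $T$ lies in a single $T_i$.

Let $Q_i$ be the set of vertices $u_I$ for which $\emptyset\ne S\setminus I\subseteq T_i$. It is nonempty, since each vertex of $T_i$ is omitted by some $I$. Each of its vertices has a neighbor in $T_i$ and none in $S\setminus T_i$, so the sets $Q_i$ are disjoint. If $Q_i=\{u\}$, let $s$ be a neighbor of $u$ in $T_i$. Any maximum independent set $I$ that omits $s$ has $u_I=u$, and $s$ has no neighbor in any other $Q_j$.
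\end{proof}

\begin{prop}\label{prop:lower}
If $G$ is locally saturated and $\alpha(v)\le k$ for all $v$, then $\xi(G)\ge-(k/15+2)n(G)$.
\end{prop}
\begin{proof}
Put $\kappa=k/15$ and $\lambda=\kappa+2$. For a vertex $x$, let $C(x)=\{u:x\in K(u)\}$. No vertex of $C(x)$ can escape another, so $C(x)$ is a clique. Let $B(x)$ be the set of vertices of $N(x)$ with a neighbor in $K(x)$, and put $b(x)=|B(x)\setminus C(x)|$.

Let $R(x)$ be the link of $x$ with $K(x)\cup B(x)$ deleted. The bases at $x$ are exactly the unions of $K(x)$ with a maximum independent set of $R(x)$. So Lemma~\ref{lem:clique} applies to $R(x)$ and the clique $Q(x)=C(x)\cap V(R(x))$. Put
\[\ell(x)=2\alpha(R(x))+|Q(x)|-n(R(x))+|C(x)\cap K(x)|.\]
Since $\alpha(x)=|K(x)|+\alpha(R(x))$ and $\deg(x)=|K(x)|+|B(x)|+n(R(x))$, we have
\[\deg(x)-2\alpha(x)=|C(x)|-|K(x)|+b(x)-\ell(x).\]
The sums of $|C(x)|$ and of $|K(x)|$ over all $x$ are equal, so $\xi(G)=\sum_x(b(x)-\ell(x))$.

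We bound this sum by discharging. Give each vertex $x$ the charge $\ell(x)$. If $C(x)$ meets $K(x)$, then it does so in one vertex and $Q(x)=\emptyset$, so $\ell(x)\le1$. Thus if $\ell(x)>\lambda$, then $C(x)\cap K(x)=\emptyset$ and $\ell(x)\ge3$, and Lemma~\ref{lem:clique} provides sets $Q_1,\dots,Q_{\ell(x)}$. Let $U(x)$ be their union, and let $x$ send
\[\frac1{|Q_i|}-\frac{\lambda}{|U(x)|}\]
to each vertex of $Q_i$, for each $i$. These amounts, which may be negative, sum to $\ell(x)-\lambda$. So every vertex keeps at most $\lambda$ of its own charge, and it suffices to show that each vertex $u$ receives at most $b(u)$.

Fix $u$, and call $x$ a \emph{sender} if $\ell(x)>\lambda$ and $u\in U(x)$. We may assume that there is a sender. The senders lie in $K(u)$, so they are pairwise nonadjacent and number at most $k$. Call a sender $x$ \emph{special} if $\{u\}$ is one of its sets $Q_i$, and in that case let $s_x$ be the vertex given by Lemma~\ref{lem:clique}. We make three claims.
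\begin{enumerate}[label=(\alph*)]
\item \emph{For each sender $x$, we have $U(x)-u\subseteq B(u)\setminus C(u)$.} A vertex $u'\in U(x)-u$ is adjacent to $u$ and $x$, so it is in $B(u)$. The independent set $K(u')$ contains $x$, so it does not contain $u$.
\item \emph{For each special sender $x$, we have $s_x\in B(u)\setminus C(u)$.} Again $s_x$ is adjacent to $u$ and $x$. Take $u'\in U(x)-u$. It is not adjacent to $s_x$, and it cannot escape $s_x$ because $x\in K(u')$. So $s_x$ escapes $u'$, which shows that $u\notin K(s_x)$.
\item \emph{The vertices $s_x$ are distinct.} If $s_x=s_{x'}=s$ with $x\ne x'$, then every basis at $x$ or at $x'$ contains one of their common neighbors $u$ and $s$. So neither escapes the other, which is impossible.
\end{enumerate}

Choose a sender $x_1$ for which $p=|U(x_1)|$ is largest, and write $b(u)=(p-1)+(q-1)$. By (a), $q\ge1$. Put $g=1/2-\lambda/p$. A sender that is not special sends at most $g$ to $u$. If $g\le0$, we are done, since by (b) and (c) there are at most $b(u)$ special senders, and each sends at most $1$. So assume that $g>0$.

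At most $q-1$ special senders have $s_x\notin U(x_1)$, and each sends at most $g+1/2$. At most $p-1$ have $s_x\in U(x_1)$. For such a sender, $s_x$ has no neighbor in $U(x)-u$ and lies in the clique $U(x_1)$, so $U(x)\cap U(x_1)=\{u\}$. By (a), $|U(x)|\le q$, so $x$ sends at most $1-\lambda/q$. Altogether $u$ receives at most
\[kg+\frac{q-1}{2}+(p-1)\max\Bigl\{0,\,1-\frac\lambda q-g\Bigr\}.\]
To see that this is at most $b(u)$, it suffices to prove both
\begin{equation}\label{eq:two}
kg\le p-1\qquad\text{and}\qquad kg\le\frac{q-1}2+(p-1)\Bigl(g+\frac\lambda q\Bigr).
\end{equation}

Write $p=z\lambda$, so that $z>2$, $g=1/2-1/z$, and $p-1\ge z(\kappa+1)$. From $(z-4)^2\ge0$ we get $16g\le z$. So $kg=15\kappa g\le\kappa z\le p-1$, which is the first inequality. By the inequality of arithmetic and geometric means,
\[\frac{q-1}2+\frac{(p-1)\lambda}{q}\ge\sqrt{2\lambda(p-1)}-\frac12\ge(\kappa+1)\sqrt{2z}-\frac12\ge\kappa\sqrt{2z}.\]
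Hence the second inequality in \eqref{eq:two} follows from $15g\le zg+\sqrt{2z}$. With $w=\sqrt{2z}$, this reads $w^2/4+w+30/w^2\ge17/2$. Using $(w-3)^2\ge0$ and the inequality of means once more, we obtain
\[\frac{w^2}4+w+\frac{30}{w^2}\ge\frac{5w}4+\frac{5w}4+\frac{30}{w^2}-\frac94\ge3\Bigl(\frac{375}8\Bigr)^{1/3}-\frac94>3\cdot\frac{18}5-\frac94>\frac{17}2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
The limit exists by Corollary~\ref{cor:limit}, and the upper bound is Corollary~\ref{cor:upper}. By Proposition~\ref{prop:lower}, every $k$-full graph $G$ satisfies
\[\frac{e(G)}{n(G)}=k+\frac{\xi(G)}{2n(G)}\ge\frac{29}{30}k-1.\]
The lower bound now follows from Corollary~\ref{cor:limit}.
\end{proof}

\section{The Claw}\label{sec:claw}

For $k=2$ we can give the exact value. The first two cases of the next theorem are from \cite{BESYY}. Our proof of the third case recovers them, and it needs no computer search.

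\begin{thm}\label{thm:claw}
For every $n\ge9$,
\[\sis{n}{\claw}=\begin{cases}
2n&\text{if }n\equiv0\pmod3,\\
2n-2&\text{if }n\equiv1\pmod3,\\
2n+1&\text{if }n\equiv2\pmod3.
\end{cases}\]
\end{thm}

We prove the lower bound through two lemmas, and then give the construction. The first lemma refines the description in \cite{BESYY} of vertices of small degree. The second extends the count of triangles modulo $3$ used there for $4$-regular graphs.

Until the construction, $G$ is a $\claw$-induced-saturated graph with $n\ge9$ vertices and at most $2n$ edges. A vertex $v$ is \emph{simplicial} if $\alpha(v)\le1$. By Observation~\ref{obs:local}, the simplicial vertices form a clique, and we may always choose witnesses and escaping vertices that are not simplicial. We do so throughout. Every edge lies in a triangle, so no link has an isolated vertex. Since a basis is a maximal independent set, we also have:
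\begin{equation}\label{eq:pendant}
\text{if $vx$ is an edge and $N(v)\cap N(x)=\{y\}$, then every basis at $v$ contains $x$ or $y$.}
\end{equation}
The \emph{surplus} of $G$ is the sum of $\deg(v)-4$ over the vertices of degree at least $5$. The \emph{deficit} is the sum of $4-\deg(v)$ over the non-isolated vertices of degree at most $3$.

\begin{lem}\label{lem:degrees}
The graph $G$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every vertex of degree at most $3$ is simplicial.
\item If $G$ has an isolated vertex, then it has only one, the deficit is $0$, and the surplus is at most $4$. Otherwise the surplus is at most the deficit, which is at most $2$.
\item Every vertex of degree $4$ has link $2K_2$ or $P_4$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x$ and $w$ be nonadjacent neighbors of $v$, and say that $x$ escapes $w$. The basis at $x$ that shows this omits $v$, so it contains a neighbor of $v$. Thus $w$ has a second non-neighbor in the link of $v$. It follows that no link is $P_3$, $C_4$, or $K_4-e$. This proves (a), and it shows that a link on four vertices is $2K_2$, $P_4$, $K_4$, or the paw.

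If $G$ has an isolated vertex, then no other vertex is simplicial, and (b) follows from (a) and $e(G)\le2n$. Otherwise $e(G)\le2n$ says that the surplus is at most the deficit. Suppose that $v$ is simplicial and not isolated, and let $Q=N[v]$. Every simplicial vertex lies in $Q$ and has closed neighborhood $Q$. At least two vertices of $Q$ are not simplicial, namely a witness $y$ of an edge at $v$ and a witness of $vy$. If $|Q|\ge5$, then these have degree at least $5$ while the deficit is $0$, which is impossible. So $|Q|\le4$, and the deficit is at most $(|Q|-2)(5-|Q|)\le2$. This proves (b), and it also shows that no link is $K_4$.

Finally, suppose that the link of $v$ is a paw, with triangle $zw_1w_2$ and pendant edge $xz$. The witness of $vx$ must be $z$, so $z$ has a neighbor $a\notin N[v]\cup N[x]$. As $\alpha(z)\le2$, the vertex $a$ is adjacent to $w_1$ and $w_2$.

The bases at $v$ are $\{x,w_1\}$ and $\{x,w_2\}$. So $v$ does not witness $xz$, and a witness of $xz$ is a sixth neighbor of $z$. Also $v$ does not escape $a$, so $a$ has two neighbors outside $N(v)$, and $\deg(a)\ge5$. By \eqref{eq:pendant}, every basis at $x$ contains $v$ or $z$. So each $w_i$ escapes $x$, using a basis that omits $v$ and $z$. Since $a$ is adjacent to $w_{3-i}$, this gives $\deg(w_i)\ge5$. The surplus is now at least $5$, contrary to (b).
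\end{proof}

By Lemma~\ref{lem:degrees}(c), the link of a vertex $v$ of degree $4$ has a unique perfect matching. If $xy$ is an edge of this matching, we say that $v$ \emph{owns} the triangle $vxy$. In that case every basis at $v$ contains $x$ or $y$. Note also that $v$ witnesses no edge outside the matching, and that $v$ lies in no $K_4$.

\begin{lem}\label{lem:owned}
No edge of $G$ lies in two owned triangles.
\end{lem}
\begin{proof}
We first show that if $v$ owns $vxy$ and $\deg(x)=4$, then $x$ also owns $vxy$. If not, the link of $x$ is a path $a\,v\,y\,b$. Then $y$ is the only common neighbor of $b$ and $x$, so by \eqref{eq:pendant} every basis at $b$ contains $x$ or $y$. The same holds at $v$. Thus neither of the nonadjacent vertices $v$ and $b$ escapes the other, a contradiction.

Now suppose that $vxy$ and $v'xy$ are distinct owned triangles. If $x$ or $y$ had degree $4$, it would own both, but the two triangles owned by a vertex share no edge. So the owners are $v$ and $v'$. Neither can escape the other, so they are adjacent. Then $v$ lies in a $K_4$, a contradiction.
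\end{proof}

\begin{prop}\label{prop:clawlower}
Either $e(G)=2n$ and $n\not\equiv2\pmod3$, or $e(G)=2n-2$ and $n\equiv1\pmod3$.
\end{prop}
\begin{proof}
Let $S$ be the set of vertices whose degree is neither $0$ nor $4$. By Lemma~\ref{lem:degrees}(b), $|S|\le4$. Every edge at a vertex of degree $4$ lies in an owned triangle, so the edges in no owned triangle form a graph $D$ on $S$. By Lemma~\ref{lem:owned},
\[e(D)\equiv e(G)\pmod3\qquad\text{and}\qquad\deg_D(v)\equiv\deg_G(v)\pmod2\quad\text{for }v\in S.\]
If $S=\emptyset$, then $e(G)$ is $2n$ or $2n-2$ and is divisible by $3$, so the conclusion holds.

If $|S|=4$, then the degrees in $S$ are $5,5,5,5$ when $G$ has an isolated vertex, and $3,3,5,5$ otherwise. In both cases $e(G)=2n$. All degrees in $D$ are odd, so $D$ is $2K_2$, $K_{1,3}$, or $K_4$. Hence $2n\not\equiv1\pmod3$, that is, $n\not\equiv2\pmod3$.

Suppose that $1\le|S|\le3$. Then $G$ has no $K_4$. So no vertex has degree $3$, by Lemma~\ref{lem:degrees}(a). No vertex has degree at least $6$, because every graph on six vertices has a triangle or an independent set of size three. Thus $S$ consists of at most one vertex of degree $2$ and, by parity, either zero or two vertices of degree $5$.

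If $S=\{v\}$ with $N(v)=\{x,y\}$, then $D$ has no edges, so $vxy$ is an owned triangle. A witness $z$ of $xy$ has degree $4$ and owns $zxy$, contrary to Lemma~\ref{lem:owned}. So $S$ contains two vertices $x$ and $y$ of degree $5$. The pair $xy$ is not an edge of $D$, since a witness of it would have degree $4$ and would own a triangle containing it. By parity, $D$ is therefore a path $x\,v\,y$ with $\deg_G(v)=2$. Then $G$ has no isolated vertex and $e(G)=2n\equiv2\pmod3$, so $n\equiv1\pmod3$.
\end{proof}

\begin{cons}\label{cons:claw}
Let $m\ge9$ be a multiple of $3$. Let $L_m$ be the line graph of a $3$-regular bipartite graph with $m/3$ vertices in each part. Form $L_m^+$ by choosing a vertex $v$ of $L_m$ and adding a vertex $v'$ adjacent to all of $N[v]$.
\end{cons}

The graph $L_9^+$ is one of the ten-vertex examples found by computer in \cite{BESYY}.

\begin{prop}\label{prop:clawupper}
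The graphs $L_m$ and $L_m^+$ are $2$-full, and they have $2m$ and $2m+5$ edges, respectively.
\end{prop}
\begin{proof}
The graph $L_m$ has $m$ vertices, and all its links are $2K_2$. So it has $2m$ edges, and it is $2$-full by Theorem~\ref{thm:old}(d). Adding $v'$ adds five edges, and every link still has independence number $2$. Each pair of vertices other than $\{v,v'\}$ lies in $L_m^+-v'$ or in $L_m^+-v$. Both are copies of $L_m$, and their bases remain bases in $L_m^+$. Finally, any common neighbor of $v$ and $v'$ has link $K_3\cup K_2$, so it witnesses $vv'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:claw}]
The lower bounds follow from Proposition~\ref{prop:clawlower}. For $n\equiv0$, $1$, and $2\pmod3$, take respectively $L_n$, the disjoint union $L_{n-1}\cup K_1$, and the disjoint union $L_{n-2}^+\cup K_1$. By Proposition~\ref{prop:clawupper} and Observation~\ref{obs:local}(b), these graphs are $\claw$-induced-saturated, and they have $2n$, $2n-2$, and $2n+1$ edges.
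\end{proof}

\end{document}
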